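\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3cm,3.5cm},hmargin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cv}{\mathcal C_v}
\newcommand{\Ch}{\mathcal C_h}
\newcommand{\ep}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\one}{\mathbf 1}

\title{The near-critical FK-Ising window from a boundary sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the correlation length of the planar FK-Ising model, defined by crossing probabilities, is of order $|p-p_c|^{-1}$ for every aspect ratio and every boundary condition. This is the theorem of Duminil-Copin, Garban and Pete, in its sharp form without a logarithmic factor. Both bounds are derived from one linear identity for the boundary connection probabilities of a rectangle, which follows from two commutation relations. Apart from textbook facts, the only input is the crossing theorem at the critical point.
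\end{abstract}

\section{Introduction}

\paragraph{The FK-Ising model and its phase transition.}
Let $G$ be a finite subgraph of $\Z^2$ and let $\xi$ be a boundary condition, that is, a partition of the boundary vertices of $G$. The FK-Ising measure with parameter $p\in(0,1)$ is the law on sets $\omega$ of open edges given by
\[
\phi^\xi_{G,p}(\omega)~\propto~p^{\#\text{ open edges}}\,(1-p)^{\#\text{ closed edges}}\,2^{\#\text{ clusters}},
\]
where clusters are counted after identifying, or \emph{wiring}, the vertices in each class of $\xi$. The free and the fully wired boundary conditions are denoted by $0$ and $1$. The model has a phase transition at $p_c=2-\sqrt2$.

A \emph{rectangle} is a translate of the graph $[0,w]\times[0,h]$, with integers $w,h\ge1$. We write $\Cv(R)$ for the event that a path of open edges of $R$ joins its bottom and top sides, and $\Ch(R)$ for the horizontal analogue. Paths never use the wirings. At $p_c$, these events have probabilities bounded away from $0$ and $1$ at all scales \cite{DHN}.

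\paragraph{Correlation length.}
For $p\ne p_c$, crossing probabilities degenerate at large scales. The {\bf correlation length} is the scale at which this happens.

\begin{definition}
Let $\rho,\ep>0$ and $R_n=[0,n]\times[0,\lceil\rho n\rceil]$, and choose a boundary condition $\xi$ on each $R_n$. Set
\[
L^\xi_{\rho,\ep}(p):=
\begin{cases}
\inf\{n\ge1:\ \phi^\xi_{R_n,p}(\Cv(R_n))\le\ep\}&\text{if }p<p_c,\\[2pt]
\inf\{n\ge1:\ \phi^\xi_{R_n,p}(\Cv(R_n))\ge1-\ep\}&\text{if }p>p_c.
\end{cases}
\]
\end{definition}

\paragraph{Statements of the results.}
Our aim is an elementary proof of the following.

\begin{theorem}\label{t.main}
For every $\rho>0$ there is $\ep_0=\ep_0(\rho)>0$, and for every $\rho,\ep>0$ there is $C=C(\rho,\ep)$, such that for all $p\ne p_c$ and all boundary conditions $\xi$,
\[
L^\xi_{\rho,\ep}(p)\le\frac{C}{|p-p_c|}\,,\qquad\text{and}\qquad
L^\xi_{\rho,\ep}(p)\ge\frac1{7\,|p-p_c|}\quad\text{if }\ep<\ep_0 .
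\]
\end{theorem}

This contains Theorem~1.2 of Duminil-Copin, Garban and Pete \cite{DGP}, whose upper bound has an extra factor $\log(1/|p-p_c|)$ when $\rho\le1$. The smallness of $\ep$ in the lower bound is left implicit in their statement, but their proof uses it, and some restriction is necessary. Indeed, if $\ep\ge\phi^\xi_{R_1,p_c}(\Cv(R_1))$, then $L^\xi_{\rho,\ep}(p)=1$ for all $p<p_c$.

The two halves of Theorem~\ref{t.main} come from the next two statements. Given $\kappa\ge1$, say that a rectangle is \emph{$\kappa$-regular at scale $n\ge1$} if both its side lengths lie in $[n/\kappa,\kappa n]$.

\begin{theorem}[Inside the window]\label{t.in}
For $\kappa\ge1$ and $\lambda>0$ there is $c>0$ such that, if $R$ is $\kappa$-regular at scale $n$, $p\in[\frac14,\frac34]$ and $n|p-p_c|\le\lambda$, then for every $\xi$,
\[
c\le\phi^\xi_{R,p}(\Cv(R))\le1-c .
\]
\end{theorem}

This is \cite[Theorem~1.3]{DGP}. The condition $p\in[\frac14,\frac34]$ is automatic when $n\ge7\lambda$.

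\begin{theorem}[Outside the window]\label{t.out}
For $\kappa\ge1$ there are $c,C>0$ such that, if $R$ is $\kappa$-regular at scale $n$ and $t=n|p-p_c|$, then for every $\xi$,
\[
\phi^\xi_{R,p}(\Cv(R))\le Ce^{-c\sqrt t}\quad\text{if }p<p_c,\qquad
\phi^\xi_{R,p}(\Cv(R))\ge1-Ce^{-c\sqrt t}\quad\text{if }p>p_c .
\]
\end{theorem}

Theorem~\ref{t.main} is known, and our contribution is the proof. The argument of \cite{DGP} represents Smirnov's off-critical observable \cite{BD} by massive random walks, in a strip and in a half-plane, and then removes the Dobrushin boundary conditions by gluing. Duminil-Copin and Manolescu \cite[Theorem~1.3]{DM} showed by coarse-graining that, for all cluster weights $1\le q\le4$, the crossing length of the infinite-volume measure is comparable to the inverse rate of exponential decay. Together with the exact value of that rate for $q=2$, this removes the logarithm for their version of $L$. Park \cite{Park} obtained both sharp bounds for all aspect ratios and boundary conditions, on isoradial lattices, from the regularity theory and scaling limits of massive s-holomorphic functions. Mahfouf \cite{Mah} gave another proof of crossing bounds inside the window by deforming s-embeddings. These three later works apply in much greater generality than the present one.

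\paragraph{The boundary sum rule.}
We replace all of this off-critical analysis by one identity in a finite rectangle. Put
\[
\theta=\theta(p):=\frac{p}{(1-p)(2-p)}\,,\qquad\text{so that }\theta(p_c)=1 .
\]
In a rectangle of height $h$ with free boundary condition, fix a vertex $x$ on the bottom side. Proposition~\ref{p.sum} says that a positively weighted sum of the probabilities that $x$ is connected to the vertices of the other three sides is exactly $\theta^h$. We use it in two ways.

When $h(p_c-p)$ is small, $\theta^h$ is close to $1$. No term of the sum can increase when $p$ is lowered, so the contribution of the top side can drop by at most $1-\theta^h$. This gives the first moment needed for Theorem~\ref{t.in}.

When $h\to\infty$, the identity shows that the transfer matrix contracts odd functions of the spins by a factor $\theta$ per row. We apply this to the sum of the spins of the clusters that cross a band, each cluster being counted once. This variable has bounded variance, and the correlation between two bands dominates the probability of crossing both. Hence crossing probabilities are at most $C\theta^r$ at scale $r$, with no polynomial prefactor, and no logarithm appears.

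Several ingredients are borrowed. The operator behind the sum rule is the zero-momentum mode of the fermions of Kaufman \cite{Kau} and Schultz, Mattis and Lieb \cite{SML}. The number $-\log\theta$ is the classical mass of the Ising model \cite{Ons}, and Lemma~\ref{l.gap} can also be obtained by diagonalizing the transfer matrix (see \cite{Abr}). The sum rule resembles the contour identity for self-avoiding walks in \cite{DS}. Spectral bounds on correlations are the standard tool of reflection positivity; see \cite{BC} for the random-cluster setting. The second moment method for boundary pairs, and the estimates of Lemma~\ref{l.moments}, are due to \cite{DHN}. Bounding the second moment by its critical value comes from \cite{DGP}, as does the treatment of wired boundaries in Subsection~\ref{ss.out}. Park \cite{Park} already reduced Theorem~\ref{t.in} to small $\lambda$. What we believe to be new are the two uses of the sum rule described above, namely \eqref{e.sandwich} and Proposition~\ref{p.band}.

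\section{Proofs of Theorems \ref{t.main}, \ref{t.in} and \ref{t.out}}

Throughout, $\Lambda_a=[-a,a]^2$. The letters $c,C$ denote positive constants that may change from line to line. They are universal, except in the proofs of the three theorems, where they may depend on the parameters fixed in the statement.

\subsection{Standard properties of the model}

The facts in the next three paragraphs are standard; see \cite[Chapters 1, 3, 4 and 6]{Gri}.

\paragraph{Positive association and comparison.}
The measure $\phi^\xi_{G,p}$ satisfies the FKG inequality, and it is stochastically increasing in $p$ and in $\xi$. Given all other edges, an edge is open with probability between $p/(2-p)$ and $p$ (\emph{finite energy}). Given the edges outside a subgraph $H$, the configuration in $H$ is an FK-Ising model with the wiring induced from outside. This conditional law dominates $\phi^0_{H,p}$. If $H$ is a subgraph of $Q$ and the induced wiring involves only vertices of a set $W$, then the law is dominated by the measure on $Q$ with $W$ wired. We refer to these dominations as \emph{comparison}.

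\paragraph{Planar duality.}
The dual parameter is $p^*=(2-2p)/(2-p)$. The map $p\mapsto p^*$ fixes $p_c$ and has derivative in $[-2,-\frac12]$. Let $R^+$ and $R^-$ be the dual rectangles obtained by moving each side of $R$ outwards, respectively inwards, by $\frac12$. For $R^-$ we assume that both sides of $R$ have length at least $2$. Then
\begin{align}
1-\phi^0_{R,p}(\Cv(R))&\le\phi^1_{R^+,p^*}(\Ch(R^+)),\label{e.dual+}\\
1-\phi^1_{R,p}(\Cv(R))&\ge(1-p)^2\,\phi^0_{R^-,p^*}(\Ch(R^-)).\label{e.dual-}
\end{align}
The factor $(1-p)^2$ is the cost of closing the two boundary edges of $R$ at the ends of a dual crossing.

\paragraph{The Edwards--Sokal coupling.}
Sample $\omega$ from $\phi^0_{G,p}$ and give its clusters independent uniform signs. The resulting spin configuration $\sigma$ has weight $(1-p)^{\#\text{ edges with disagreeing endpoints}}$, and $\E[\sigma_x\sigma_y]=\phi^0_{G,p}(x\lra y)$. Given $\sigma$, the edges are independent: an edge is open with probability $p$ if its endpoints agree, and is closed otherwise.

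\paragraph{Crossings at criticality.}
The following is our only other input. It is also an input of \cite{DGP}.

\begin{theorem}[Duminil-Copin, Hongler and Nolin \cite{DHN}]\label{t.rsw}
For every $\kappa\ge1$ there is $c(\kappa)>0$ such that, for every rectangle $R$ with aspect ratio in $[1/\kappa,\kappa]$ and every $\xi$,
\[
c(\kappa)\le\phi^\xi_{R,p_c}(\Cv(R))\le1-c(\kappa).
\]
\end{theorem}

It has the usual consequence for annuli. There is $\eta\in(0,1)$ such that, for $p\le p_c$ and integers $a\ge1$ and $b\ge2a$,
\begin{equation}\label{e.ann}
\phi^\xi_{G,p}\big(\Lambda_a\lra\partial\Lambda_b\ \big|\ \text{edges in $\Lambda_a$ and edges outside $\Lambda_b$}\big)\le(a/b)^\eta ,
\end{equation}
provided that $\xi$ wires no vertex in the interior of $\Lambda_b$. Indeed, a path from $\Lambda_a$ to $\partial\Lambda_{2a}$ crosses one of four $4a\times a$ rectangles in the short direction. By comparison, Theorem~\ref{t.rsw} and FKG, none of them is crossed with conditional probability at least $c$. Repeating this in $\lfloor\log_2(b/a)\rfloor$ dyadic annuli gives \eqref{e.ann}.

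\subsection{Boundary connection probabilities and the transfer matrix}\label{ss.sum}

Let $R=[0,w]\times[0,h]$. For a vertex $x$ on its bottom side, set
\[
g_p(x,y):=\phi^0_{R,p}(x\lra y),\qquad S_p(x):=(1-p)\sum_{y\in\text{ top side}}g_p(x,y).
\]

\begin{proposition}[Sum rule]\label{p.sum}
For every $p\in(0,1)$,
\begin{equation}\label{e.sum}
S_p(x)+\frac p2\sum_{j=0}^h\theta^{h-j}\Big[g_p\big(x,(0,j)\big)+g_p\big(x,(w,j)\big)\Big]=\theta^h .
\end{equation}
\end{proposition}

\begin{proof}
We work with real functions of a row of spins $(\sigma_0,\dots,\sigma_w)\in\{\pm1\}^{w+1}$, with the inner product $\langle f,f'\rangle=\sum_\sigma f(\sigma)f'(\sigma)$. Functions are identified with multiplication operators. Let $\tau_i$ be the operator that flips the $i$-th spin, and let $F_i=\tau_0\cdots\tau_{i-1}$, so that $F_0$ is the identity and $F_{w+1}$ flips every spin. Put
\[
V:=(1-p)^{\#\{1\le i\le w\,:\ \sigma_{i-1}\ne\sigma_i\}},\qquad U:=\prod_{i=0}^w\big(1+(1-p)\tau_i\big).
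\]
These are the spin weights within a row and between two consecutive rows. Thus, with $x=(m,0)$ and $Z:=\langle\one,(VU)^hV\one\rangle$,
\begin{equation}\label{e.tm}
Z\,g_p\big(x,(i,j)\big)=\big\langle\sigma_m,\,(VU)^jV\,\sigma_i\,(UV)^{h-j}\one\big\rangle .
\end{equation}
Define an operator $\Psi$ by either of the following two groupings of the same terms:
\[
\Psi:=\sum_{i=0}^w\sigma_i(1+\tau_i)F_i=D+\sum_{i=1}^w(\sigma_{i-1}+\sigma_i)F_i,\qquad\text{where }D:=\sigma_0+\sigma_wF_{w+1}.
\]

A term $\psi_i=\sigma_i(1+\tau_i)F_i$ of the first sum commutes with $\tau_l$ for $l\ne i$, and it satisfies $\psi_i\tau_i=\psi_i$ and $\tau_i\psi_i=-\psi_i$. Therefore
\begin{equation}\label{e.U}
\Psi U=\frac{2-p}{p}\,U\Psi .
\end{equation}
A term $\chi_i=(\sigma_{i-1}+\sigma_i)F_i$ of the second sum vanishes unless $\sigma_{i-1}=\sigma_i$, and in that case flipping the first $i$ spins creates exactly one disagreement. So $\chi_iV=(1-p)V\chi_i$. Since $D$ commutes with $V$,
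\begin{equation}\label{e.V}
\Psi V=(1-p)\,V\Psi+p\,VD .
\end{equation}
Together these give $\Psi VU=\theta^{-1}VU\Psi+p\,VDU$. Moving $\Psi$ from left to right, we get
\begin{equation}\label{e.push}
\Psi(VU)^hV=(1-p)\theta^{-h}(VU)^hV\Psi+p\sum_{j=0}^h\theta^{-j}(VU)^jVD(UV)^{h-j}.
\end{equation}

Apply both sides to $\one$ and take the inner product with $\sigma_m$. For any $f$, the function $(1+\tau_i)F_if$ does not depend on $\sigma_i$. Hence $\langle\sigma_m,\psi_if\rangle$ is $0$ for $i\ne m$ and $2\langle\one,f\rangle$ for $i=m$, and the left side becomes $2Z$. On the right side, $\Psi\one=2\sum_i\sigma_i$, and $D$ acts as $\sigma_0+\sigma_w$ on the even function $(UV)^{h-j}\one$. Using \eqref{e.tm} and multiplying by $\theta^h/(2Z)$ yields \eqref{e.sum}.
\end{proof}

Let $p\le p_c$. We have $1-\theta=(p_c-p)\frac{2+\sqrt2-p}{(1-p)(2-p)}$, so
\begin{equation}\label{e.theta}
p_c-p\le1-\theta\le5(p_c-p).
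\end{equation}
The second term on the left of \eqref{e.sum} is nonnegative and increasing in $p$, and at $p_c$ it equals $1-S_{p_c}(x)$. Consequently,
\begin{equation}\label{e.sandwich}
S_{p_c}(x)-(1-\theta^h)\ \le\ S_p(x)\ \le\ \theta^h .
\end{equation}

The upper bound in \eqref{e.sandwich} has a spectral form. The transfer matrix $T:=V^{1/2}UV^{1/2}$ is symmetric and positive definite, and it commutes with the flip of all spins. Let $\mu$ be its largest eigenvalue, and let $\mu_-$ be its largest eigenvalue on odd functions.

\begin{lemma}\label{l.gap}
For $p\le p_c$ and every width $w$, we have $\mu_-\le\theta\mu$.
\end{lemma}

\begin{proof}
Use the orthogonal basis $\sigma_A=\prod_{i\in A}\sigma_i$, in which $U$ is diagonal with positive entries. The function $V^{1/2}$ is a positive multiple of $\prod_{i=1}^w(1+u\sigma_{i-1}\sigma_i)$ for some $u>0$, so its expansion contains every $\sigma_A$ with $|A|$ even, with a positive coefficient. Hence, on the odd functions, the matrix $T$ and the vector $v=V^{1/2}\sigma_0$ have positive entries. By the Perron--Frobenius theorem, $v$ is not orthogonal to the eigenvector of $\mu_-$. Thus, with $\alpha,\alpha'>0$ independent of $h$,
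\[
\alpha\,\mu_-^h\le\langle v,T^hv\rangle=Z\,g_p\big((0,0),(0,h)\big)\le\alpha'\mu^h\theta^h ,
\]
where we used $Z=\langle V^{1/2}\one,T^hV^{1/2}\one\rangle$ and \eqref{e.sandwich}. Take $h$-th roots and let $h\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.in}}

Let $B_k=[0,3k]\times[0,9k]$. Let $N$ be the number of pairs $(x,y)$, with $x$ on the bottom side and $y$ on the top side of $B_k$, that are connected in $B_k$.

\paragraph{Moments at criticality.}
Estimates of the following kind are part of \cite{DHN}. We include a proof, so that only Theorem~\ref{t.rsw} has to be taken from there.

\begin{lemma}\label{l.moments}
For all $k\ge1$, we have $\phi^0_{B_k,p_c}(N)\ge ck$ and $\phi^0_{B_k,p_c}(N^2)\le Ck^2$.
\end{lemma}

\begin{proof}
Write $\phi=\phi^0_{B_k,p_c}$. Consider the critical model in $[-a,a]\times[0,a]$ with the left, top and right sides wired together. Let $\pi(a)$ be the probability that the origin is connected to these sides, with $\pi(0)=1$. By comparison, $\pi$ is non-increasing, and for every $x\in\partial B_k$,
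\begin{equation}\label{e.arm}
\phi\big(x\lra x+\partial\Lambda_a\ \big|\ \text{edges outside }x+\Lambda_a\big)\le\pi(a).
\end{equation}

We first claim that, for $x$ and $y$ in the middle thirds of the bottom and top sides,
\begin{equation}\label{e.glue}
\phi(x\lra y)\ge c\,\pi(10k)^2 .
\end{equation}
Call \emph{arch} a self-avoiding path in $B_k$ from $[0,k]\times\{0\}$ to $[2k,3k]\times\{0\}$ that meets these segments only at its endpoints. Vertical crossings of the two outer thirds of $B_k$, together with a horizontal crossing of $B_k$, contain an open arch. So an open arch exists with probability at least $c$, by Theorem~\ref{t.rsw} and FKG. Given the highest one, $\Gamma$, the configuration below it is wired on $\Gamma$ and free on the bottom. The same law is obtained from the measure defining $\pi(10k)$, centred at $x$, by conditioning all edges not below $\Gamma$ to be open. By FKG, $x$ is therefore connected to $\Gamma$ with conditional probability at least $\pi(10k)$. Thus the increasing event that $x$ is connected to an open arch has probability at least $c\,\pi(10k)$. The same holds for $y$ and upside-down arches. A vertical crossing of the middle third of $B_k$ meets all arches of both kinds, so FKG gives \eqref{e.glue}.

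Next, apply the sum rule in $B_k$ at $p_c$, with $x$ in the middle third of the bottom side. It has at most $24k$ terms, each of which is at most $\pi(\lfloor k/3\rfloor)^2$ by \eqref{e.arm}, and they add up to $1$. On the other hand, \eqref{e.glue} gives $ck\,\pi(10k)^2\le S_{p_c}(x)\le1$. Since $k$ is arbitrary and $\pi$ is monotone,
\begin{equation}\label{e.half}
c\,(a+1)^{-1/2}\le\pi(a)\le C\,(a+1)^{-1/2}\qquad\text{for all }a\ge0 .
\end{equation}
Summing \eqref{e.glue} over $x$ and $y$ now gives $\phi(N)\ge ck$.

For the second moment, suppose that two bottom vertices $x,x'$ at distance $d$ are both connected to the top side. Then each of them is connected to distance $\lfloor d/3\rfloor$. If $d<k$, then in addition $x+\Lambda_{2d+1}$ is connected to $x+\partial\Lambda_{4k}$. These events involve disjoint sets of edges, all at height at most $4k$. By \eqref{e.arm}, \eqref{e.half} and \eqref{e.ann}, the probability that they all occur, given the edges above height $4k$, is at most
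\[
\gamma(d):=\frac{C}{d+1}\Big(\frac{d+1}{k}\Big)^{\eta}.
\]
(For $d\ge k$ the last factor exceeds $1$, and the annulus is not needed.) The same argument applies to two top vertices, with edges at height at least $5k$. Hence
\[
\phi(N^2)\le\Big(\sum_{x,x'\in\text{ bottom side}}\gamma(|x-x'|)\Big)^2\le Ck^2 .\qedhere
\]
\end{proof}

\paragraph{Crossings below the critical point.}

\begin{proposition}\label{p.brick}
There is $\delta>0$ such that $\phi^0_{B_k,p}(\Cv(B_k))\ge c$ for all $k\ge1$ and $p\ge p_c-\delta/k$.
\end{proposition}

\begin{proof}
By monotonicity we may assume that $p\le p_c$. Sum the lower bound of \eqref{e.sandwich} over the bottom side. Since $1-\theta^{9k}\le45k(p_c-p)$ by \eqref{e.theta}, we get
\[
\phi^0_{B_k,p}(N)\ge(1-p_c)\,\phi^0_{B_k,p_c}(N)-180\,k^2(p_c-p).
\]
By Lemma~\ref{l.moments}, this is at least $ck$ if $\delta$ is small enough. Also, $N$ is increasing, so $\phi^0_{B_k,p}(N^2)\le\phi^0_{B_k,p_c}(N^2)\le Ck^2$. The Cauchy--Schwarz inequality gives $\phi^0_{B_k,p}(N>0)\ge c$.
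\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.in}]
Let $R=[0,w]\times[0,h]$. We first prove the lower bound, for all $p\ge\max\{\frac14,p_c-\lambda/n\}$. Set $k=\lfloor n\min\{\delta/\lambda,1/(9\kappa)\}\rfloor$. If $k=0$, then $n$ is bounded and finite energy suffices. Otherwise $k\ge cn$, $9k\le\min\{w,h\}$ and $p\ge p_c-\delta/k$.

Choose heights $0=j_0<\dots<j_\ell=h-9k$ with gaps at most $3k$ and with $\ell\le C$. For each $i$, ask that $[0,3k]\times[j_i,j_i+9k]$ be crossed vertically and that $[0,9k]\times[j_i,j_i+3k]$ be crossed horizontally. Each of these events has probability at least $c$, by comparison and Proposition~\ref{p.brick}. The $i$-th horizontal crossing meets the vertical crossings numbered $i-1$ and $i$, so together they imply $\Cv(R)$. The lower bound follows from FKG.

For the upper bound we may take $\xi=1$. If $\min\{w,h\}=1$, then $n\le\kappa$ and finite energy suffices. Otherwise $R^-$ is $2\kappa$-regular at scale $n$, and $p^*\ge\max\{\frac14,p_c-2\lambda/n\}$. We conclude by \eqref{e.dual-} and the lower bound for $R^-$.
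\end{proof}

\subsection{Proofs of Theorems~\ref{t.out} and~\ref{t.main}}\label{ss.out}

\paragraph{From the spectral gap to crossings.}

\begin{proposition}\label{p.band}
Let $p\le p_c$, $r\ge1$ and $Q=[-8r,8r]\times[r,4r]$. Then $\phi^0_{\Lambda_{8r},p}(\Cv(Q))\le C\theta^r$.
\end{proposition}

\begin{proof}
Let $\Prob_M$ be the Edwards--Sokal coupling on $[-8r,8r]\times[-M,M]$, with $M\ge8r$. Consider the two bands
\[
Q_1=[-8r,8r]\times[r,2r],\qquad Q_2=[-8r,8r]\times[3r,4r].
\]
Let $K_i$ be the number of clusters of the restriction of $\omega$ to $Q_i$ that cross $Q_i$ vertically. Let $X_i$ be the sum of the $K_i$ spins of these clusters.

Given $\omega$, the mean of $X_1X_2$ is the number of pairs of crossing clusters, one from each band, that lie in the same cluster of $\omega$. On $\Cv(Q)$ there is at least one such pair. By comparison,
\begin{equation}\label{e.XX}
\phi^0_{\Lambda_{8r},p}(\Cv(Q))\le\Prob_M(\Cv(Q))\le\E_M[X_1X_2].
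\end{equation}

To bound $K_i$, reveal one by one the clusters in $Q_i$ of its bottom vertices, and stop when $\ell$ crossing clusters have been found. Let $H$ be the subgraph of $Q_i$ induced by the vertices outside the revealed clusters. All edges of $Q_i$ leaving $H$ are closed, so the wiring induced on $H$ involves only vertices of $\partial Q_i$. By comparison and Theorem~\ref{t.rsw}, a further crossing cluster exists with conditional probability at most $\phi^1_{Q_i,p_c}(\Cv(Q_i))\le1-c$. Hence $\Prob_M(K_i\ge\ell)\le(1-c)^\ell$, and
\begin{equation}\label{e.X2}
\E_M[X_i^2]\le\E_M[K_i^2]\le C .
\end{equation}

Now let $M\to\infty$. Let $T$ be the transfer matrix of width $16r$, and let $\Omega$ be its positive unit eigenvector, which is even. By the Perron--Frobenius theorem, the rows of spins $\sigma^{(j)}$ converge in law to a stationary Markov chain with
\[
\Prob\big(\sigma^{(j)}=\zeta,\ \sigma^{(j+r)}=\zeta'\big)=\mu^{-r}\,\Omega(\zeta)\,T^r(\zeta,\zeta')\,\Omega(\zeta').
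\]
The edges are still sampled independently given the spins, and the bounds \eqref{e.XX} and \eqref{e.X2} pass to the limit. Write $f_1(\sigma^{(2r)})=\E[X_1\mid\sigma^{(2r)}]$ and $f_2(\sigma^{(3r)})=\E[X_2\mid\sigma^{(3r)}]$. By spin-flip symmetry, the functions $f_i\Omega$ are odd. Moreover, $\|f_i\Omega\|^2\le\E[X_i^2]\le C$ by Jensen's inequality. The Markov property and Lemma~\ref{l.gap} give
\[
\E[X_1X_2]=\mu^{-r}\big\langle f_1\Omega,\,T^r(f_2\Omega)\big\rangle\le\theta^r\,\|f_1\Omega\|\,\|f_2\Omega\|\le C\theta^r .\qedhere
\]
\end{proof}

\paragraph{Arbitrary boundary conditions.}

\begin{lemma}\label{l.box}
For $p\le p_c$, $r\ge1$ and every $\xi$, we have $\phi^\xi_{\Lambda_{8r},p}(\Lambda_r\lra\partial\Lambda_{4r})\le C\theta^r$.
\end{lemma}

\begin{proof}
Call this event $\mathcal A$. It depends only on the edges of $\Lambda_{4r}$. Let $\mathcal I$ be the event that $\Lambda_{4r}$ is not connected to $\partial\Lambda_{8r}$. By \eqref{e.ann}, $\mathcal I$ has conditional probability at least $1-2^{-\eta}$ given $\mathcal A$. On $\mathcal I$, condition on the set of vertices connected to $\partial\Lambda_{8r}$. The remaining vertices carry a free measure, which is dominated by $\phi^0_{\Lambda_{8r},p}$. Therefore
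\[
(1-2^{-\eta})\,\phi^\xi_{\Lambda_{8r},p}(\mathcal A)\le\phi^\xi_{\Lambda_{8r},p}(\mathcal A\cap\mathcal I)\le\phi^0_{\Lambda_{8r},p}(\mathcal A).
\]
On $\mathcal A$, one of the four rotations of $Q$ about the origin is crossed in the short direction. Apply Proposition~\ref{p.band}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.out}]
Let $R=[0,w]\times[0,h]$ and $p<p_c$. By adjusting $C$, we may assume that $t$ is large in terms of $\kappa$. Set $r=\lceil n/\sqrt t\,\rceil$. Since $t\le n$, we have $r\le2n/\sqrt t$, so $\min\{w,h\}\ge r\sqrt t/(2\kappa)\ge20r$. By \eqref{e.theta}, $\theta^r\le e^{-\sqrt t}$.

The central part $[8r,w-8r]\times[8r,h-8r]$ is covered by at most $\kappa^2t$ boxes $z+\Lambda_r$ with $z\in r\Z^2$ and $z+\Lambda_{8r}\subset R$. A vertical crossing of $R$ that visits such a box connects it to $z+\partial\Lambda_{4r}$. By Lemma~\ref{l.box}, the probability that some vertical crossing visits the central part is at most $Cte^{-\sqrt t}$.

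A vertical crossing that avoids the central part contains a vertical crossing of $[0,8r]\times[8r,h-8r]$ or of its mirror image on the right side. It then crosses vertically each of at least $c\sqrt t$ fixed disjoint squares of side $8r$ stacked in that strip. By comparison and Theorem~\ref{t.rsw}, each square is crossed with probability at most $1-c$, given the configuration in the others. This case therefore has probability at most $2e^{-c\sqrt t}$, which proves the claim for $p<p_c$.

For $p>p_c$ we may take $\xi=0$. The rectangle $R^+$ is $2\kappa$-regular at scale $n$, and $n(p_c-p^*)\ge t/2$. So the claim follows from \eqref{e.dual+} and the previous case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Each $R_n$ is $\kappa$-regular at scale $n$, with $\kappa=\max\{1/\rho,\rho+1\}$. Choose $t_0$ so that $Ce^{-c\sqrt{t_0}}\le\ep$, with the constants of Theorem~\ref{t.out}. Then
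\[
L^\xi_{\rho,\ep}(p)\le\Big\lceil\frac{t_0}{|p-p_c|}\Big\rceil\le\frac{t_0+1}{|p-p_c|}\,.
\]
Let $\ep_0$ be the constant of Theorem~\ref{t.in} for $\lambda=1$, and let $\ep<\ep_0$. If $p\in[\frac14,\frac34]$, the crossing probability of $R_n$ lies in $(\ep,1-\ep)$ for every $n\le1/|p-p_c|$, so $L^\xi_{\rho,\ep}(p)>1/|p-p_c|$. For all other $p$ we have $|p-p_c|>\frac17$, and the lower bound follows from $L^\xi_{\rho,\ep}(p)\ge1$.
\end{proof}

\end{document}
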